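\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{cond}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bC}{\mathbf C}\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bs}{\mathbf s}\newcommand{\bu}{\mathbf u}
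\newcommand{\bv}{\mathbf v}\newcommand{\bth}{\boldsymbol\vartheta}
\newcommand{\bDe}{\boldsymbol\Delta}\newcommand{\bSi}{\boldsymbol\Sigma}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\ep}{\epsilon}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}

\title{Universal Rank Inference via Cyclic Splitting:\\ Weak Signals, Sparse Networks and Nearly Linear Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether the mean of an $n\times n$ symmetric random matrix with independent heteroscedastic noise has a given rank $K_0$. The indices are split at random into four groups, the blocks linking consecutive groups are multiplied, and the $K_0$ leading eigenvalues of the product are subtracted from its trace. After calibration by repeated splitting, the statistic is asymptotically standard normal under the null hypothesis once the smallest nonzero eigenvalue exceeds $2+\ep$ times the noise level in magnitude. The rank may be as large as $n$ divided by a power of $\log n$, network degrees may diverge arbitrarily slowly, and no eigengap is needed. We determine the limiting power function, which depends on the omitted components only through the sum of the fourth powers of their eigenvalues, and we show that the detection rate is optimal. With more groups the test attains the sharp detection threshold for networks whose variance profile is asymptotically of rank one. A variant keeps its level without any assumption on signal strength. The proofs rest on a factorization of the characteristic polynomial of the product.
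\end{abstract}

\section{Introduction}

Large data matrices are often modeled as a low rank mean matrix $\bH$ plus independent noise. For networks this covers the stochastic block model (SBM), its degree corrected version (DCSBM) and the degree corrected mixed membership (DCMM) model, where the rank $K$ of $\bH$ counts the communities. We study the problem
\begin{equation}\label{eq:hyp}
H_0:K=K_0\quad\text{vs.}\quad H_1:K>K_0
\end{equation}
without assuming any block structure.

Han, Yang and Fan \cite{HYF} gave a test of this generality, rank inference via residual subsampling (RIRS), and proved that its null limit is $N(0,1)$. Write $d_1,\dots,d_K$ for the nonzero eigenvalues of $\bH$ in decreasing magnitude and $\theta_n$ for the largest noise variance. Their theorem needs $K=O(\log\log n)$, gaps between distinct eigenvalues, and $|d_K|$ almost of order $n\theta_n$, although the noise level is only $\sqrt{n\theta_n}$. Their power result for that statistic needs the omitted eigenvectors to be correlated with the vector of ones, which excludes the balanced SBM.

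We remove these restrictions by using a different statistic, obtained by \emph{cyclic splitting}. In its basic form, the indices are split into four random groups and we form the product $\bX_{12}\bX_{23}\bX_{34}\bX_{41}$ of blocks of the data matrix. The statistic is the sum of all but the $K_0$ leading eigenvalues of this product. We prove the following.
\begin{enumerate}
\item The calibrated statistic is asymptotically $N(0,1)$ under $H_0$ at a constant signal to noise ratio, for nearly linear rank and for degrees diverging at any rate (Theorem \ref{thm:null}).
\item Under $H_1$ it is asymptotically normal with mean $\sum_{k>K_0}d_k^4/(8\tr\bS^4)^{1/2}$, where $\bS$ is the matrix of noise variances, and it diverges if this mean does (Theorem \ref{thm:alt}). In particular the test detects many weak components even when each is far below the noise level.
\item This detection rate is optimal, and with longer cycles so is the constant when $\bS$ is asymptotically of rank one (Theorem \ref{thm:lower} and Corollary \ref{cor:sharp}).
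\item A variant is valid for all $K\le K_0$, however weak the signal (Theorem \ref{thm:guard}).
\end{enumerate}

Tests for \eqref{eq:hyp} in dense SBMs go back to \cite{BS,Lei}. Signed cycle counts give optimal tests for $K_0=1$ \cite{BM,JKL}, and linear spectral statistics give rank tests below the spectral threshold in spiked Wigner models \cite{JCL}. Cross-validated eigenvalues \cite{CRRY} test a different, data dependent hypothesis. There are also estimators of $K$ that count outliers of the nonbacktracking or Bethe Hessian matrix \cite{BLM,LL,SM}. In sparse models these can reach the Kesten--Stigum threshold, but they do not come with a null distribution or a local power function.

Besides \cite{HYF}, three papers are closest to this one. Jin, Ke, Luo and Wang \cite{JKLW} prove a normal limit for refitted quadrilateral counts in the DCSBM with fixed $K$, and find the order of the threshold for estimating $K$. Jin, Ke, Tang and Wang \cite{JKTW} extend the cycle count approach to goodness of fit for the DCMM model. They use a fitting scheme specific to that model and explain why the truncated eigendecomposition is hard to analyze in its place. Wu, Ding, Zhang, Lan and Tsai \cite{WDZLT} give a model free eigengap ratio test with a Tracy--Widom type limit and polynomially growing $K$, and leave very sparse networks and larger $K$ open. Table \ref{tab} compares the conditions.

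\begin{table}[ht]
\centering\small
\caption{Conditions for the null limit in networks with delocalized eigenvectors and with all edge probabilities of order $\theta_n$ and bounded away from one.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
 & rank $K$ & degree $n\theta_n$ & signal $|d_K|$\\
\midrule
RIRS \cite{HYF} & $O(\log\log n)$ & $\gg(\log n)^2$ & $\gtrsim n\theta_n/(\log\log n)^{\ep}$\\
DCSBM test \cite{JKLW} & fixed & $\gtrsim\log n$ & $\gtrsim\sqrt{n\theta_n\log n}$\\
Eigengap ratio \cite{WDZLT} & $\ll n^{1/6}\theta_n^{1/2}$ & $\gg K^2n^{2/3}$ & $\gtrsim n\theta_n/K$\\
Theorem \ref{thm:null} & $\ll n/(\log n)^{12}$ & $\to\infty$ & $\ge(2+\ep)\sqrt{n\theta_n}$\\
\bottomrule
\end{tabular}
\end{table}

Several ideas used here come from elsewhere. Counting cycles through a random labeling is the color coding of \cite{AYZ}. Outliers of nonsymmetric matrices are free of the usual bias \cite{Tao}, a fact put to statistical use in \cite{CCF,BCLL} and, with random splitting of entries, in \cite{BCN,BCLQ}. Controlling a spectrum by the second moment of the characteristic polynomial is due to Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}; see \cite{Coste,HL,Han} for sparse matrices, variance profiles and finite rank perturbations. Our technical contribution is a form of that method in which the perturbation has nearly linear rank and arbitrary norm (Lemmas \ref{lem:det} and \ref{lem:factor}). It is accurate enough to give the fluctuations of the sum of the nonleading eigenvalues, with no gap assumption (Proposition \ref{prop}).

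Section \ref{sec:model} describes the model and the idea of the test. Section \ref{sec:main} contains the results, and the Appendix contains all proofs. The results are asymptotic, and we report no numerical study.

\subsection{Notations}
For nonnegative sequences, $a\ll b$ means $a/b\to0$, $a\lesssim b$ means $a=O(b)$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The Euclidean and spectral norms are written $\|\cdot\|$, the Frobenius norm $\|\cdot\|_F$, and the largest absolute entry $\|\cdot\|_\infty$. For a matrix $\mathbf A$, $\mathbf A(i)$ is its $i$th row and $\mathbf A[\cI,\cJ]$ is the submatrix with rows $\cI$ and columns $\cJ$. Its eigenvalues $\lambda_k(\mathbf A)$ are listed by decreasing modulus, ties being broken by a fixed rule, and the list is padded with zeros to length $n$. The entrywise product is $\circ$, the permanent is $\per$, and $\Phi$ is the standard normal distribution function.

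\section{Model setting and motivation}\label{sec:model}

\subsection{Model setting}
We observe the off-diagonal entries of a symmetric $n\times n$ matrix $\bX$, where
\begin{equation}\label{eq:model}
X_{ij}=h_{ij}+w_{ij}\quad(i\ne j),\qquad \bH=(h_{ij})=\bV\bD\bV^T .
\end{equation}
Here $\bD=\diag(d_1,\dots,d_K)$ with $|d_1|\ge\dots\ge|d_K|>0$, and $\bV=(\bv_1,\dots,\bv_K)$ has orthonormal columns. The variables $w_{ij}$, $i<j$, are independent with mean zero and variance $\sigma_{ij}^2$. The symmetric matrices $\bW=(w_{ij})$ and $\bS=(\sigma_{ij}^2)$ are given zero diagonals. We call $\bX$ a \emph{network} if its off-diagonal entries are Bernoulli variables. The diagonal of $\bX$ is never used, so selfloops play no role. All parameters, including $K$ and $K_0\le n$, may depend on $n$.

Fix an even integer $\ell\ge4$; the default is $\ell=4$. We measure the noise by
\begin{equation}\label{eq:tau}
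\tau_n=(\tr\bS^\ell)^{1/(2\ell)},\qquad\text{so that}\qquad \|\bS\|\le\tau_n^2\le\|\bS\|_F\le n\theta_n ,
\end{equation}
where $\theta_n=\max_{i\neq j}\sigma_{ij}^2$.

\subsection{Motivation}
Draw labels $g(1),\dots,g(n)$ independently and uniformly from $\{1,\dots,\ell\}$, independently of $\bX$, and read labels modulo $\ell$. Let $\bX_a$ be the block of $\bX$ with rows labeled $a$ and columns labeled $a+1$. Define $\bH_a$ and $\bW_a$ in the same way, and put
\[
\bM=\bX_1\cdots\bX_\ell,\qquad \bM^\circ=\bH_1\cdots\bH_\ell,\qquad \bN=\bW_1\cdots\bW_\ell .
\]
These products are zero if some label is unused.

The leading eigenvalues and eigenvectors of $\bX$ itself are biased by terms involving $\E\bW^2$. Such terms accumulate in the residual matrix, which is why \cite{HYF} subsample it. In the product $\bM$ an entry can be traversed in one direction only, and these terms do not arise. We will show that, away from the positive real axis and for $|t|$ below the reciprocal of the noise scale,
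\[
\det(\bI-t\bM)\approx\det(\bI-t\bM^\circ)\det(\bI-t\bN).
\]
Thus the spectrum of $\bM$ behaves like the union of the spectra of $\bM^\circ$ and $\bN$. The nonzero eigenvalues of $\bM^\circ$ are close to $(d_k/\ell)^\ell$. This suggests that the \emph{residual trace}
\begin{equation}\label{eq:R}
R=\tr\bM-\sum_{k\le K_0}\re\lambda_k(\bM)
\end{equation}
is close to $\tr\bN+\sum_{k>K_0}(d_k/\ell)^\ell$. The first term is a signed cycle count of pure noise and is asymptotically normal. The second vanishes under $H_0$ and is a sum of positive terms under $H_1$.

The variance of $\tr\bN$ is unknown. However, a given $\ell$-cycle of the complete graph contributes to $\tr\bN$ with the known probability
\[
p=2\ell/\ell^{\ell}\qquad(p=1/32\text{ for }\ell=4).
\]
The values of $\tr\bN$ from two independent labelings therefore have correlation $p$, and their spread over repeated labelings reveals the variance. A similar correction for correlated splits appears in \cite{NB}.

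\section{Rank inference via cyclic splitting}\label{sec:main}

\subsection{A universal test}
Let $B=B_n\to\infty$ at an arbitrary rate. Compute the residual traces $R_1,\dots,R_B$ from $B$ independent labelings, and let $\hat q_u(R)$ be the $\lceil uB\rceil$th smallest of them. The test statistic is
\begin{equation}\label{eq:T}
T_n=2\Phi^{-1}(3/4)\sqrt{\frac{1-p}{p}}\;\frac{\hat q_{1/2}(R)}{\hat q_{3/4}(R)-\hat q_{1/4}(R)} .
\end{equation}
If the denominator is zero, set $T_n=\infty$ when the numerator is positive and $T_n=0$ otherwise. We reject $H_0$ at level $\alpha$ when $T_n>\Phi^{-1}(1-\alpha)$. We work under three conditions.

\begin{cond}\label{c1}
$|w_{ij}|\le\beta_n$ for all $i\ne j$, where $\beta_n\ll\tau_n$.
\end{cond}

\begin{cond}\label{c2}
There is a positive vector $\bs=(s_1,\dots,s_n)^T$ with $\sigma_{ij}^2\le s_is_j$ for all $i\neq j$, such that $L_n=\|\bs\|^2/\tau_n^2$ satisfies $L_n^5\|\bs\|_\infty^2\ll\tau_n^2$.
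\end{cond}

\begin{cond}\label{c3}
The largest leverage $\nu_n=\max_i\|\bV(i)\|^2$ satisfies $L_n^2\nu_n\ll(\log n)^{-12}$.
\end{cond}

By \eqref{eq:tau}, $L_n\ge1$. The signal strength requirement is
\begin{equation}\label{eq:spike}
\liminf_{n\to\infty}|d_{K_0}|/\tau_n>\sqrt\ell .
\end{equation}
Here and below, conditions on $d_{K_0}$ are void when $K_0=0$.

\begin{theorem}\label{thm:null}
Suppose that Conditions \ref{c1}--\ref{c3} and \eqref{eq:spike} hold. If $K=K_0$, then $T_n\dto N(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:alt}
Suppose that Conditions \ref{c1}--\ref{c3} and \eqref{eq:spike} hold with $K\ge K_0$, and let
\begin{equation}\label{eq:mu}
\mu_n=\frac{\sum_{k>K_0}d_k^\ell}{\sqrt{2\ell\tr\bS^\ell}}=\frac1{\sqrt{2\ell}}\sum_{k>K_0}\Big(\frac{d_k}{\tau_n}\Big)^\ell .
\end{equation}
If $\mu_n=O(1)$, then $T_n-\mu_n\dto N(0,1)$. If $\mu_n\to\infty$, then $T_n\to\infty$ in probability.
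\end{theorem}

Passing to subsequences along which $\mu_n$ converges in $[0,\infty]$ gives the size and power.

\begin{corollary}\label{cor:power}
Under the assumptions of Theorem \ref{thm:alt}, for each $\alpha\in(0,1)$,
\[
\PP\{T_n>\Phi^{-1}(1-\alpha)\}=\Phi\{\mu_n-\Phi^{-1}(1-\alpha)\}+o(1).
\]
In particular, under Conditions \ref{c1}--\ref{c3} the power tends to one whenever $|d_{K_0+1}|\gg\tau_n$.
\end{corollary}

\subsection{Remarks on the conditions}
Let the noise be bounded, let $\bar\theta_n=n^{-2}\sum_{i\ne j}\sigma_{ij}^2$, and take $s_i=\sqrt{\theta_n}$. Since $\tau_n^2\ge\|\bS\|\ge n\bar\theta_n$, we have $L_n\le\theta_n/\bar\theta_n$, and Condition \ref{c2} reads $L_n^6\ll n$. If $\bar\theta_n\asymp\theta_n$ and $\ell=4$, Theorem \ref{thm:null} therefore needs only
\[
n\theta_n\to\infty,\qquad \nu_n\ll(\log n)^{-12},\qquad |d_K|\ge(2+\ep)\sqrt{n\theta_n}
\]
for some fixed $\ep>0$. When $\|\bV\|_\infty\lesssim n^{-1/2}$, as assumed in \cite{HYF}, the second requirement holds for all $K\ll n/(\log n)^{12}$. There is no restriction on the signs or spacings of the $d_k$, or on $|d_1/d_K|$.

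The same bounds show that Theorem \ref{thm:null} covers every model allowed by Theorem 3.1 of \cite{HYF} for which $n\bar\theta_n\to\infty$ and $\bar\theta_n\ge n^{-1/7}\theta_n$. That theorem also admits some profiles with almost all the variance on very few entries, and we do not claim to cover all of those.

Condition \ref{c3} is often automatic, because $\bV=\bH\bV\bD^{-1}$ gives
\begin{equation}\label{eq:lev}
\nu_n\le\max_i\|\bH(i)\|^2/d_K^2 .
\end{equation}
For instance, when edge probabilities are bounded away from one, the assumptions of \cite{WDZLT} imply $L_n=O(1)$, $\nu_n\lesssim K^2/n\ll n^{-2/3}$ and $|d_K|/\tau_n\gg n^{1/3}$. They are thus stronger than ours.

\begin{example}
Consider a DCMM network with $h_{ij}\asymp\vartheta_i\vartheta_j$ for degree parameters $\bth=(\vartheta_i)$. Suppose that $\|\bth\|\to\infty$ and $\|\bth\|_\infty\ll(\log n)^{-6}$. Taking $\bs$ proportional to $\bth$ gives $\tau_n\asymp\|\bth\|$ and $L_n=O(1)$. By \eqref{eq:lev}, Theorem \ref{thm:null} applies once $|d_K|/\|\bth\|$ exceeds a constant. No pure nodes, balance between communities, or lower bound on $\min_i\vartheta_i$ are needed.
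\end{example}

\begin{example}
Consider an SBM with $K\ll n/(\log n)^{12}$ equal communities and edge probabilities $h_{\rm out}<h_{\rm in}\le1/2$, where $h_{\rm in}\asymp h_{\rm out}\gg1/n$. Then $\nu_n=K/n$ and $d_2=\dots=d_K=n(h_{\rm in}-h_{\rm out})/K$. For fixed probabilities, Theorem \ref{thm:null} allows $K$ up to a constant multiple of $\sqrt n$. The power condition in Theorem 3.2 of \cite{HYF} fails for every $K_0\ge1$, since $\mathbf 1^T\bv_k=0$ for $k\ge2$. By contrast, $T_n$ is consistent for every $K_0<K$ when $d_2\gg\tau_n$. For $K_0=1$ and $\ell=4$ it suffices that $d_2\gg K^{-1/4}\tau_n$.
\end{example}

Networks with bounded degrees are excluded by Condition \ref{c1}. We do not claim that the constant $\sqrt\ell$ in \eqref{eq:spike} or the exponent $12$ is best possible.

\subsection{Choice of $\ell$ and the detection boundary}
The choice $\ell=4$ already gives the optimal detection rate. We show this for the following class of networks.

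\begin{cond}\label{c4}
$\bX$ is a network, and there is a positive vector $\bth$ such that $\vartheta_i\vartheta_j\le\sigma_{ij}^2\lesssim\vartheta_i\vartheta_j$ uniformly in $i\ne j$, $\|\bth\|\to\infty$, and $\nu_n+\|\bth\|_\infty^2/\|\bth\|^2\ll(\log n)^{-12}$.
\end{cond}

In this class
\begin{equation}\label{eq:tautheta}
\|\bth\|^2-\|\bth\|_\infty^2\le\|\bS\|\le\tau_n^2\le\|\bS\|_F\lesssim\|\bth\|^2,
\end{equation}
so Conditions \ref{c1}--\ref{c3} hold for every $\ell$. The next result uses the standard second moment argument, as in \cite{MNS,JKL,JKLW}. It holds around each null model in the class, and the test may know that model.

\begin{theorem}\label{thm:lower}
Let $\bH$ have rank $K_0$ and satisfy Condition \ref{c4} and $|d_{K_0}|\ge\|\bth\|$. Fix $\gamma\in(0,1)$. There are finite sets $\mathcal H_n$ of network mean matrices of rank $K_0+1$ with the following properties.

(i) Uniformly over $\mathcal H_n$, Condition \ref{c4} holds with $(1-o(1))\bth$; the variances and the magnitudes of the $K_0$ leading eigenvalues equal those of $\bH$ up to factors $1+o(1)$; and $|d_{K_0+1}|=(\gamma+o(1))\|\bth\|$.

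(ii) Every test with size $\alpha$ at $\bH$ has power at most $\alpha+\sqrt{\alpha\,c(\gamma)}+o(1)$ at some member of $\mathcal H_n$, where $c(\gamma)=\exp\{\sum_{k\ge3}\gamma^{2k}/(2k)\}-1$ and the $o(1)$ term does not depend on the test.
\end{theorem}

These alternatives have $\mu_n\asymp\gamma^\ell$, and $c(\gamma)\to0$ as $\gamma\to0$. Hence no test has nontrivial worst case power as $\mu_n\to0$, whereas $T_n$ is consistent as $\mu_n\to\infty$. Larger $\ell$ also gives the sharp constant, which is the Kesten--Stigum threshold known for $K_0=1$ in the SBM \cite{MNS,BM}.

\begin{corollary}\label{cor:sharp}
Consider models satisfying Condition \ref{c4} with $\sigma_{ij}^2=(1+o(1))\vartheta_i\vartheta_j$ uniformly and $|d_{K_0}|\gg\|\bth\|$. Test $K=K_0$ against $|d_{K_0+1}|\ge\gamma\|\bth\|$. If $\gamma>1$, then for every $\ep>0$ there are $\ell$ and $\alpha$, depending only on $\gamma$ and $\ep$, for which both error probabilities of our test are at most $\ep+o(1)$. If $\gamma<1$, no test has both worst case error probabilities tending to zero.
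\end{corollary}

The price of a large $\ell$ is computational, since $B$ should be large compared with $1/p$ for the quantiles in \eqref{eq:T} to be accurate.

\subsection{A variant without a signal strength condition}
If \eqref{eq:spike} fails, some eigenvalues subtracted in \eqref{eq:R} may belong to the noise. We can protect the level by never subtracting less than a multiple of the noise scale. For one labeling, let
\[
\hat\sigma^2=\tr\{(\bX_1\circ\bX_1)\cdots(\bX_\ell\circ\bX_\ell)\},\qquad
\widetilde R=\tr\bM-\sum_{k\le K_0}\max\{\re\lambda_k(\bM),2\hat\sigma\}.
\]
For networks, $\hat\sigma^2=\tr\bM$. Let $\widetilde T_n=p^{-1/2}\hat q_{1/2}(\widetilde R/\hat\sigma)$, where the median is taken over the $B$ labelings and the ratio is zero if $\hat\sigma=0$. Let $\kappa_n$ be the smallest number in $[0,\infty]$ with $h_{ij}^2\le\kappa_n\sigma_{ij}^2$ for all $i\neq j$. For networks, $\kappa_n=\max_{i\ne j}h_{ij}/(1-h_{ij})$.

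\begin{theorem}\label{thm:guard}
Suppose that Conditions \ref{c1}--\ref{c3} hold.

(i) If $K\le K_0$, then $\limsup_n\PP\{\widetilde T_n>\Phi^{-1}(1-\alpha)\}\le\alpha$ for every $\alpha\in(0,1/2)$.

(ii) Let $\kappa_n=O(1)$. If $\mu_n\gg K_0+1$, or if $\mu_n\to\infty$ and $|d_{K_0}|\gg\tau_n$, then $\widetilde T_n\to\infty$ in probability.

(iii) If $\kappa_n\to0$, $K\ge K_0$, $\mu_n=O(1)$ and $\liminf_n|d_{K_0}|/\tau_n>2^{1/\ell}\sqrt\ell$, then $\widetilde T_n-\mu_n\dto N(0,1)$.
\end{theorem}

By (iii), the protection costs no local power in sparse networks whose first $K_0$ components are slightly stronger than \eqref{eq:spike} requires.

\subsection{Estimation of $K$}
As in \cite{Lei,HYF}, we test $K_0=0,1,2,\dots$ in turn at a level $\alpha\in(0,1/2)$, using the same labelings throughout. Let $\widehat K$ and $\widetilde K$ be the first values not rejected by $T_n$ and $\widetilde T_n$, respectively.

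\begin{corollary}\label{cor:K}
Under Conditions \ref{c1}--\ref{c3}, $\liminf_n\PP(\widetilde K\le K)\ge1-\alpha$. If also $|d_K|\gg\tau_n$, then $\PP(\widehat K<K)\to0$ and $\PP(\widehat K=K)\to1-\alpha$.
\end{corollary}

Thus $\widetilde K$ is a lower confidence bound for the rank, whatever the signal strength.

\appendix
\section{Proof of the main results}

\subsection{Outline of the proof}
Conditions \ref{c1}--\ref{c3} are in force until Section \ref{sec:lower}. We drop the index $n$ from $L_n,\nu_n,\beta_n$. Implicit constants may depend on $\ell$ and on other quantities declared fixed. We write $\E_g$ for expectation given the labels.

The statistics and conditions are scale invariant, so we multiply $\bX$ and $\bs$ by $\sqrt\ell/\tau_n$. Then
\begin{equation}\label{eq:norm}
\begin{gathered}
\tr\bS^\ell=\ell^\ell,\qquad \|\bS\|\le\ell,\qquad \tr\bS^k\le\ell^k\quad(k\ge\ell),\\
\beta\to0,\qquad \|\bs\|^2=\ell L,\qquad L^5\|\bs\|_\infty^2\to0 .
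\end{gathered}
\end{equation}
In these units put $y_k=(d_k/\ell)^\ell$ for $k\le K$ and $y_k=0$ for $k>K$. Then \eqref{eq:spike} says that $\liminf y_{K_0}>1$, and $\sum_{k>K_0}y_k=\sqrt p\,\mu_n$. Write
\[
\lambda_k=\lambda_k(\bM),\qquad\lambda_k^\circ=\lambda_k(\bM^\circ),\qquad \xi=\tr\bN .
\]
The main step is the following expansion.

\begin{proposition}\label{prop}
Fix $r>1$. There is a sequence $\ep_n\to0$ such that, with probability tending to one, both of the following hold.

(a) For $J=0$ and for every $J$ with $y_J\ge r$,
\[
\Big|\sum_{k>J}\lambda_k-\xi-\sum_{k>J}y_k\Big|\le\ep_n\Big(1+\sum_{k>J}y_k\Big).
\]

(b) For every $k$ with $\max(|\lambda_k|,y_k)\ge r$, we have $|\lambda_k-y_k|\le\ep_ny_k$.
\end{proposition}

Let $Y_{ij}=1\{g(j)=g(i)+1\}$, and set $\bP=\bH\circ\bY$, $\bZ=\bW\circ\bY$ and $\bSi=\bS\circ\bY$. Since $Y_{ij}Y_{ji}=0$, the entries of $\bZ$ are independent given the labels, with variances $\Sigma_{ij}$. We have $\tr\bZ^{\ell j}=\ell\tr\bN^j$, and $\tr\bZ^k=0$ unless $\ell$ divides $k$. The same holds for the pairs $(\bP,\bM^\circ)$ and $(\bP+\bZ,\bM)$. Expanding the logarithms near zero gives, for $t=z^\ell$,
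\begin{equation}\label{eq:lin}
\begin{gathered}
\det(\bI-z\bP-z\bZ)=\det(\bI-t\bM),\\
\det(\bI-z\bP)=\det(\bI-t\bM^\circ),\qquad \det(\bI-z\bZ)=\det(\bI-t\bN).
\end{gathered}
\end{equation}
Sections \ref{sec:noise} and \ref{sec:signal} treat the noise and the signal separately. Section \ref{sec:factor} shows that the first determinant is close to the product of the other two. Section \ref{sec:prop} deduces Proposition \ref{prop}, and the last three sections prove the theorems.

\subsection{Cycle counts of the noise}\label{sec:noise}
In this section $\Gamma$ ranges over the undirected $\ell$-cycles of the complete graph on $\{1,\dots,n\}$, and $S_\Gamma=\prod_{e\in\Gamma}\sigma_e^2$. A labeling \emph{retains} $\Gamma$ if its labels read $1,\dots,\ell$ from some vertex in some direction. This has probability $p$, and $\xi$ is the sum of $\prod_{e\in\Gamma}w_e$ over retained cycles. For a simple graph $F$, let $\hom(F)=\sum_\phi\prod_{uv\in E(F)}S_{\phi(u)\phi(v)}$, where $\phi$ ranges over all maps from the vertices of $F$ to $\{1,\dots,n\}$.

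\begin{lemma}\label{lem:graph}
If $F$ is a fixed connected graph with minimum degree at least two and is not a cycle, then $\hom(F)\to0$. Moreover $p\sum_\Gamma S_\Gamma\to1$.
\end{lemma}

\begin{proof}
For $k\ge2$ we have $(\bS^k)_{ij}\le s_is_j\,\bs^T\bS^{k-2}\bs$. Hence $(\bS^k)_{ij}\le\ell^{k-1}Ls_is_j$ for all $k\ge1$. Summing out the vertices of degree two turns $F$ into a multigraph, possibly with loops, whose edges carry powers of $\bS$. Suppose it has $v$ vertices and $e$ edges. All its degrees are at least three, so $2e\ge3v$. This gives $e-v\ge1$ and $e+v\le5(e-v)$, and therefore
\[
\hom(F)\lesssim L^e\prod_u\sum_is_i^{\deg u}\lesssim L^{e+v}\|\bs\|_\infty^{2(e-v)}\le(L^5\|\bs\|_\infty^2)^{e-v}\to0 .
\]
Similarly, for fixed $k,k'\ge1$,
\begin{equation}\label{eq:eight}
\sum_i(\bS^k)_{ii}(\bS^{k'})_{ii}\lesssim L^3\|\bs\|_\infty^2\to0 .
\end{equation}
So closed walks with a repeated vertex contribute $o(1)$ to $\tr\bS^\ell=\ell^\ell$. The other closed walks contribute $2\ell\sum_\Gamma S_\Gamma$.
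\end{proof}

\begin{lemma}\label{lem:noise}
(a) Let $\xi_1,\xi_2,\dots$ be the values of $\xi$ for independent labelings, and let $G_0,G_1,\dots$ be independent $N(0,1)$ variables. For each fixed $q$,
\[
(\xi_b)_{b\le q}\dto(\sqrt p\,G_0+\sqrt{1-p}\,G_b)_{b\le q}.
\]

(b) For each fixed $j\ge1$, $\limsup_n\E(\tr\bN^j)^2\le j+1$.

(c) $\hat\sigma^2\ge1-o_p(1)$. If $\kappa_n=O(1)$ then $\hat\sigma^2=O_p(1)$, and if $\kappa_n\to0$ then $\hat\sigma^2=1+o_p(1)$.
\end{lemma}

\begin{proof}
The trace $\tr\bN^j$ is a sum over closed walks $(i_1,\dots,i_{\ell j})$ with $g(i_a)=a$ modulo $\ell$. Such a walk never stays in place or reverses a step, including at its starting point. Expand the expectation of a fixed product of such traces, possibly from different labelings. Group the tuples of walks into finitely many patterns according to which indices coincide.

The simple graph traced by a pattern has minimum degree at least two. If a component is a cycle, some walk goes round it. Its length $k$ is then a multiple of $\ell$, and its $\hom$ is at most $\ell^k$. Let $m_e$ be the number of times the edge $e$ is used. The pattern contributes zero unless all $m_e\ge2$. In that case its contribution is bounded in absolute value by $\beta^{\sum_e(m_e-2)}$ times the product of $\hom$ over the components. By Lemma \ref{lem:graph}, we may discard all patterns except those in which every component is a cycle and every edge is used exactly twice.

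(a) All walks are now $\ell$-cycles. In a remaining pattern they are matched in pairs, each pair covers one cycle, and different pairs are vertex disjoint. Disjoint cycles are retained independently. A pair of walks from labelings $b$ and $b'$ covering $\Gamma$ has weight $pS_\Gamma$ if $b=b'$ and $p^2S_\Gamma$ otherwise. By \eqref{eq:eight}, dropping the disjointness constraint from the sum of the products of these weights changes it by $o(1)$. By Lemma \ref{lem:graph}, each mixed moment thus converges to the value given by Wick's formula with variances $1$ and covariances $p$.

(b) Let $k=\ell j$. There are two kinds of remaining patterns. In the first, one walk is a $k$-cycle and the other is one of its $j$ rotations by multiples of $\ell$. These contribute at most $j\ell^{-k}\tr\bS^k\le j$. In the second, $j$ is even and the walks go twice round two disjoint cycles of length $k/2$. These contribute at most $(\ell^{-k/2}\tr\bS^{k/2})^2\le1$.

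(c) The variable $\min(X_e^2,9\beta^2)$ has mean at least $\sigma_e^2$: it equals $X_e^2$ if $|h_e|\le2\beta$, and it is at least $\beta^2$ otherwise. Multiplying it by a constant in $[0,1]$ gives independent variables $\zeta_e\le X_e^2$ with $0\le\zeta_e\le9\beta^2$ and $\E\zeta_e=\sigma_e^2$. Then $\hat\sigma^2$ is at least the sum of $\zeta_\Gamma=\prod_{e\in\Gamma}\zeta_e$ over retained cycles. This sum has mean $p\sum_\Gamma S_\Gamma\to1$. Its variance is at most the sum of $\E\zeta_\Gamma\zeta_{\Gamma'}$ over pairs of cycles with a common vertex. Pairs with $\Gamma=\Gamma'$ contribute $O(\beta^{2\ell})$. The others contribute $o(1)$, by Lemma \ref{lem:graph} applied to $\Gamma\cup\Gamma'$ and the bound $\E\zeta_e^2\le\sigma_e^2$ for large $n$. This proves the lower bound. The other claims follow from it and from $\E\hat\sigma^2\le(1+\kappa_n)^\ell p\sum_\Gamma S_\Gamma$.
\end{proof}

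\subsection{The signal after splitting}\label{sec:signal}
We use two published inequalities. The matrix Bernstein inequality \cite{Tropp} states that independent centered symmetric $K\times K$ matrices $\mathbf A_i$ with $\|\mathbf A_i\|\le a$ and $\|\sum_i\E\mathbf A_i^2\|\le v$ satisfy
\[
\PP\Big(\Big\|\sum_i\mathbf A_i\Big\|\ge x\Big)\le2K\exp\{-x^2/(2v+2ax/3)\}.
\]
Kahan's inequality \cite{Kahan} states that if $\mathbf A$ is Hermitian and $\mathbf A'$ is arbitrary, both $K\times K$, then their eigenvalues can be paired at distances at most $C\log(2K)\|\mathbf A-\mathbf A'\|$, with $C$ an absolute constant.

By Condition \ref{c3} we can fix integers $m=m_n$, and define $\eta$, so that
\begin{equation}\label{eq:m}
m/\log n\to\infty,\qquad L\sqrt\nu\,m^6\to0,\qquad \eta=m^{-2}.
\end{equation}
Arguments of complex numbers are taken in $(-\pi,\pi]$.

\begin{lemma}\label{lem:signal}
(a) With probability tending to one, for all $z\neq0$ with $|\arg z^\ell|\ge\eta/4$, the matrix $\bI-z\bP$ is invertible and $\bDe(z)=(\bI-z\bP)^{-1}-\bI$ satisfies
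\[
\sum_{i,j}s_is_j|\Delta_{ij}(z)|^2\lesssim L\nu\eta^{-2}.
\]

(b) $\lambda_k^\circ=0$ for $k>K$, and $\max_{k\le K}|\lambda_k^\circ/y_k-1|=o_p(1)$.
\end{lemma}

\begin{proof}
We may assume $K\ge1$. Let $\bV_a$ consist of the rows of $\bV$ labeled $a$. Let $\bU$ be the $n\times\ell K$ matrix whose $i$th row has $\bV(i)$ in block $g(i)$ and zeros elsewhere. Then $\|\bU\|\le1$, the rows of $\bU$ have norm at most $\sqrt\nu$, and $\bU^T\bU$ is block diagonal with blocks $\bV_a^T\bV_a$. Write $\ell\bU^T\bU=\bI+\bE$. The $a$th block of $\bE$ is $\sum_i(\ell1\{g(i)=a\}-1)\bV(i)^T\bV(i)$. The Bernstein inequality, with both parameters equal to $\ell\nu$, gives
\[
\|\bE\|=O_p(\sqrt{\nu\log n})=o_p(\eta).
\]
Let $\bC$ be the $\ell\times\ell$ cyclic shift, $C_{ab}=1\{b=a+1\}$. Put $\bQ_0=\bC\otimes\bD/\ell$ and $\bQ=\bQ_0(\bI+\bE)$. Then $\bP=\ell\bU\bQ_0\bU^T$.

(a) Let $0<\phi\le\pi$ and $|\arg z^\ell|\ge\phi$. The matrix $\bQ_0$ is normal, and the $\ell$th powers of its eigenvalues are the positive numbers $y_k$. Each eigenvalue $w$ of $z\bQ_0$ thus has $|\arg w|\ge\phi/\ell$, so $|1-w|\ge\sin(\phi/\ell)\max(1,|w|)$. Hence $(\bI-z\bQ_0)^{-1}$ and $\bTh=(\bI-z\bQ_0)^{-1}z\bQ_0$ both have norm $O(1/\phi)$, whatever the size of the $d_k$. When $\|\bTh\bE\|\le1/2$, the Woodbury identity gives
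\begin{equation}\label{eq:res}
(\bI-z\bQ)^{-1}=(\bI-\bTh\bE)^{-1}(\bI-z\bQ_0)^{-1},\qquad
\bDe(z)=\ell\bU(\bI-\bTh\bE)^{-1}\bTh\bU^T .
\end{equation}
Take $\phi=\eta/4$. Every row and column of $\bDe(z)$ then has squared norm $O(\nu\eta^{-2})$. The claim follows from $2s_is_j\le s_i^2+s_j^2$.

(b) Let $\bQ_1$ be the first diagonal block of the block diagonal matrix $\bQ^\ell$, that is,
\[
\bQ_1=\bD\bV_2^T\bV_2\,\bD\bV_3^T\bV_3\cdots\bD\bV_1^T\bV_1 .
\]
It has the same nonzero eigenvalues as $\bM^\circ$, and it is invertible when $\|\bE\|<1$. Its eigenvalues are then $\lambda_1^\circ,\dots,\lambda_K^\circ$. The corresponding block of $\bQ_0^\ell$ is $\diag(y_1,\dots,y_K)$. For every integer $q\ge1$,
\begin{equation}\label{eq:roots}
\frac1q\sum_{z:\,z^q=t}\frac1{1-zx}=\frac1{1-tx^q}\qquad(t\neq0).
\end{equation}
Apply this to $\bQ$ and $\bQ_0$ with $q=\ell$ and $t=-1/a$, where $a>0$, and use \eqref{eq:res} with $\phi=\pi$. When $\|\bE\|$ is small enough, this gives
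\[
\sup_{a>0}\big\|a(a\bI+\bQ_1)^{-1}-\diag\{a/(a+y_k)\}\big\|\lesssim\|\bE\| .
\]
Fix $\ep\in(0,1/8)$, and note that $\|\bE\|\log n=o_p(1)$. By Kahan's inequality, with probability tending to one, for every $a>0$ the numbers $a/(a+\lambda_k^\circ)$ can be paired with the numbers $a/(a+y_k)$ at distances at most $\ep$.

For $a=|\lambda_k^\circ|$, the imaginary part of $a/(a+\lambda_k^\circ)$ is $-\frac12\tan(\frac12\arg\lambda_k^\circ)$. Hence $|\arg\lambda_k^\circ|\le4\ep$. Next, $\re\{a/(a+\lambda)\}-1/2$ has the sign of $a-|\lambda|$. For $a=(1-8\ep)y_k$ and all $j\le k$ we have $a/(a+y_j)<1/2-\ep$. So at least $k$ eigenvalues have modulus above $a$, and $|\lambda_k^\circ|>(1-8\ep)y_k$. For $a=(1+8\ep)y_k$ and $k\le j\le K$ we have $a/(a+y_j)>1/2+\ep$, and in the same way $|\lambda_k^\circ|<(1+8\ep)y_k$.
\end{proof}

\subsection{Factorization of the characteristic polynomial}\label{sec:factor}

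\begin{lemma}\label{lem:det}
Fix $z_0\in(0,1)$. There are a constant $C$ and functions of the labels $A_1=O_p(1)$ and $A_2=O_p(L)$ with the following property. For all $|z|\le z_0$ and every complex $n\times n$ matrix $\bDe$ that is nonrandom given the labels,
\begin{gather}
\E_g|\det(\bI-z\bZ)|^2\le e^{A_1},\label{eq:det0}\\
\E_g\big|\det\{\bI-z(\bI+\bDe)\bZ\}-\det(\bI-z\bZ)\big|^2\le e^{A_1}\sum_{j\ge1}\Big(C|z|^2A_2\sum_{i,i'}s_is_{i'}|\Delta_{ii'}|^2\Big)^j.\label{eq:det1}
\end{gather}
\end{lemma}

\begin{proof}
Choose $c>0$ with $x=(1+c)z_0^2<1$. Let $\Gamma$ now range over directed cycles of all lengths, let $\Sigma_\Gamma$ be the product of the entries of $\bSi$ along $\Gamma$, and define
\[
A_1=\sum_\Gamma x^{|\Gamma|}\Sigma_\Gamma,\qquad
A_2=1+\sum_{k\ge0}x^k\sum_{i_0,\dots,i_k\text{ distinct}}s_{i_0}\Sigma_{i_0i_1}\cdots\Sigma_{i_{k-1}i_k}s_{i_k}.
\]
The probability that $Y_{ij}=1$ along a given path with $k$ edges is $\ell^{-k}$. For a directed $k$-cycle it is $\ell^{1-k}$ if $\ell$ divides $k$, and zero otherwise. By \eqref{eq:norm},
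\[
\E A_1\le\sum_{\ell\mid k}\frac{x^k\ell^{1-k}\tr\bS^k}{k}\le\frac1{1-x},\qquad
\E A_2\le1+\sum_{k\ge0}x^k\ell^{-k}\bs^T\bS^k\bs\le1+\frac{\ell L}{1-x}.
\]

We first show that, for index sets $\cI',\cJ'$ of equal size $j\ge0$,
\begin{equation}\label{eq:per}
\sum_{\cO:\,\cO\cap(\cI'\cup\cJ')=\emptyset}x^{|\cO|}\per\bSi[\cJ'\cup\cO,\cI'\cup\cO]\le e^{A_1}j!\,A_2^j\prod_{i\in\cI'}s_i\prod_{i\in\cJ'}s_i .
\end{equation}
The left side is a sum over $\cO$ and over bijections $\pi:\cJ'\cup\cO\to\cI'\cup\cO$. From each $i\in\cJ'$, apply $\pi$ repeatedly until the image lies in $\cI'$. This produces $j$ paths with distinct interior vertices in $\cO$, and their endpoints define a bijection $\cJ'\to\cI'$. The rest of $\cO$ splits into directed cycles. The paths and cycles determine $(\cO,\pi)$. Give each vertex of $\cO$ the weight $x$. Bounding the first and last edges by $\Sigma_{ab}\le s_as_b$ shows that the paths from $i$ to $i'$ have total weight at most $A_2s_is_{i'}$. The sets of cycles have total weight at most $\prod_\Gamma(1+x^{|\Gamma|}\Sigma_\Gamma)\le e^{A_1}$. Summing over the $j!$ bijections proves \eqref{eq:per}.

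Expansion in principal minors and the Cauchy--Binet formula give
\[
\det\{\bI-z(\bI+\bDe)\bZ\}=\sum_{|\cI|=|\cJ|}(-z)^{|\cI|}\det(\bI+\bDe)[\cI,\cJ]\,\det\bZ[\cJ,\cI].
\]
Distinct squarefree monomials in independent centered variables are orthogonal. Given the labels, the minors $\det\bZ[\cJ,\cI]$ are therefore orthogonal, with second moments $\per\bSi[\cJ,\cI]$. Taking $\bDe=\mathbf 0$ and using \eqref{eq:per} with $j=0$ proves \eqref{eq:det0}.

The left side of \eqref{eq:det1} equals $\sum_{\cI,\cJ}|z|^{2|\cI|}|D_{\cI\cJ}|^2\per\bSi[\cJ,\cI]$, where
\[
D_{\cI\cJ}=\det(\bI+\bDe)[\cI,\cJ]-1\{\cI=\cJ\}=\sum_{\cO\subset\cI\cap\cJ,\ \cO\ne\cI}\pm\det\bDe[\cI\setminus\cO,\cJ\setminus\cO].
\]
Since $\sum_{\cO\subset\cI}c^{|\cI\setminus\cO|}=(1+c)^{|\cI|}$, the Cauchy--Schwarz inequality gives
\[
|D_{\cI\cJ}|^2\le(1+c)^{|\cI|}\sum_{\cO\subset\cI\cap\cJ,\ \cO\ne\cI}c^{-|\cI\setminus\cO|}\,|\det\bDe[\cI\setminus\cO,\cJ\setminus\cO]|^2 .
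\]
Put $\cI'=\cI\setminus\cO$, $\cJ'=\cJ\setminus\cO$ and $C=(1+c)/c$, and sum over $\cO$ using \eqref{eq:per}. With $\widetilde\Delta_{ii'}=\sqrt{s_is_{i'}}\,\Delta_{ii'}$, the left side of \eqref{eq:det1} is at most
\[
e^{A_1}\sum_{j\ge1}(C|z|^2A_2)^j\,j!\sum_{|\cI'|=|\cJ'|=j}|\det\widetilde\bDe[\cI',\cJ']|^2 .
\]
The inner sum is the $j$th elementary symmetric function of the squared singular values of $\widetilde\bDe$. It is at most $\|\widetilde\bDe\|_F^{2j}/j!$, which proves \eqref{eq:det1}.
\end{proof}

The next lemma follows the argument of \cite{BCG,HL}.

\begin{lemma}\label{lem:zero}
Let $f_n(t)=\det(\bI-t\bN)$. For each fixed $\rho<1$,
\[
\lim_{\ep\downarrow0}\limsup_n\PP\Big(\min_{|t|\le\rho}|f_n(t)|\le\ep\Big)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lin}, \eqref{eq:det0} and the mean value inequality, the maximum of $|f_n|$ on any compact subset of the open unit disc is $O_p(1)$. By Montel's theorem, $(f_n)$ is tight for locally uniform convergence on the disc. Let $f$ be a limit in law along a subsequence; then $f(0)=1$. Near zero, $-tf_n'/f_n=\sum_{j\ge1}t^j\tr\bN^j$, and each of these coefficients is a fixed polynomial in the Taylor coefficients of $f_n$. Hence $\tr\bN^j$ converges in law to the $j$th coefficient $a_j$ of $-tf'/f$. By Lemma \ref{lem:noise}(b) and Fatou's lemma, $\E a_j^2\le j+1$. Almost surely, then, $\sum_ja_jt^j/j$ converges on the whole disc, and $f=\exp(-\sum_ja_jt^j/j)$ has no zero there. So every subsequence has a further subsequence along which $\min_{|t|\le\rho}|f_n|$ converges in law to a strictly positive variable. This implies the claim.
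\end{proof}

Define
\[
\cD(\rho,\eta)=\{t:0<|t|\le\rho,\ |\arg t|\ge\eta\},\qquad
\cE[\varphi]=\sum_{k=1}^n\big\{\varphi(\lambda_k)-\varphi(\lambda_k^\circ)-\varphi(\lambda_k(\bN))\big\}.
\]

\begin{lemma}\label{lem:factor}
Fix $\rho\in(0,1)$. With probability tending to one, none of the three determinants in \eqref{eq:lin} vanishes for $t\in\cD(\rho,\eta)$. Moreover, with $\varphi_t(\lambda)=t\lambda/(1-t\lambda)$,
\[
\sup_{t\in\cD(\rho,\eta)}|\cE[\varphi_t]|=o_p(1).
\]
\end{lemma}

\begin{proof}
Fix $\rho<\rho'<\rho''<1$, and let $\cD=\cD(\rho,\eta)$, $\cD'=\cD(\rho',\eta/2)$ and $\cD''=\cD(\rho'',\eta/4)$. For large $n$, the disc of radius $\eta|t|/8$ about $t$ lies in $\cD'$ if $t\in\cD$, and in $\cD''$ if $t\in\cD'$. On the event of Lemma \ref{lem:signal}(a), the function
\[
e(t)=\frac{\det(\bI-t\bM)}{\det(\bI-t\bM^\circ)}-f_n(t)
\]
is holomorphic near $\cD''$. By \eqref{eq:lin}, $e(z^\ell)=\det\{\bI-z(\bI+\bDe(z))\bZ\}-\det(\bI-z\bZ)$. The ratio of the geometric series in \eqref{eq:det1} is $O(|z|^2A_2L\nu\eta^{-2})$, which is $o_p(1)$ uniformly on $\cD''$. Hence, on an event that depends only on the labels and has probability tending to one,
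\[
\E_g|e(t)|^2\lesssim e^{A_1}A_2L\nu\eta^{-2}|t|^{2/\ell}\qquad\text{for all }t\in\cD''.
\]
The function $|t|^{2/\ell-2}$ is integrable for area measure on the unit disc. The mean value inequality and Markov's inequality, applied given the labels, now yield
\[
\sup_{\cD'}|e|^2\lesssim\eta^{-2}\int_{\cD''}\frac{|e(t)|^2}{|t|^2}\,d^2t=O_p(L^2\nu\eta^{-4}).
\]
Let
\[
F(t)=1+\frac{e(t)}{f_n(t)}=\frac{\det(\bI-t\bM)}{\det(\bI-t\bM^\circ)\det(\bI-t\bN)} .
\]
By Lemma \ref{lem:zero}, $\sup_{\cD'}|F-1|=O_p(L\sqrt\nu\,\eta^{-2})=o_p(1)$, which gives the first claim. Cauchy's estimate and \eqref{eq:m} give $\sup_\cD|tF'/F|=O_p(L\sqrt\nu\,\eta^{-3})=o_p(1)$. Finally, $-tF'(t)/F(t)=\cE[\varphi_t]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}\label{sec:prop}
Fix $1<r_0<r_1<r_2<r$. Apply Lemma \ref{lem:signal}(b), and Lemmas \ref{lem:zero} and \ref{lem:factor} with $\rho=1/r_0$. We work on an event of probability tending to one on which their $o_p(1)$ terms are bounded by a deterministic $o(1)$. All estimates below are uniform on this event. There, every eigenvalue of $\bN$ has modulus less than $r_0$, and
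\begin{equation}\label{eq:sector}
\text{every eigenvalue $\lambda$ of $\bM$ or $\bM^\circ$ has $|\lambda|<r_0$ or $|\arg\lambda|<\eta$.}
\end{equation}
Without an eigengap we cannot enclose the leading eigenvalues by a contour. We use instead the rational cutoffs
\[
\chi_{q,a}(\lambda)=\frac{(\lambda/a)^q}{1+(\lambda/a)^q},\qquad a\ge r_1,\quad q\in\{m,m^2\}.
\]
The $q$ solutions of $t^q=-a^{-q}$ lie in $\cD(\rho,\eta)$. By \eqref{eq:roots}, the averages of $\varphi_t(\lambda)$ and $\varphi_t(\lambda)/t$ over these solutions are $-\chi_{q,a}(\lambda)$ and $\lambda\{1-\chi_{q,a}(\lambda)\}$. So, uniformly in $a\ge r_1$,
\begin{equation}\label{eq:cut}
\cE[\chi_{q,a}]=o(1),\qquad \cE[\lambda(1-\chi_{q,a})]=o(a).
\end{equation}
If $|\arg\lambda|<\eta$, then $w=(\lambda/a)^q$ has $|\arg w|<1$. In that case $|1+w|\ge\max(1,|w|)$ and $0\le\re\chi_{q,a}(\lambda)\le1$.

\medskip\noindent\emph{Step 1: locating the large eigenvalues.}
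Take $q=m^2$ and $\omega=4m^{-2}\log n$, so that $e^{-q\omega}=n^{-4}$ and $\omega+\eta=o(1/m)$. For large $n$ and all $a\ge r_1$, every eigenvalue $\lambda$ of $\bM$, $\bM^\circ$ or $\bN$ satisfies
\[
1\{|\lambda|\ge ae^{\omega}\}-2n^{-4}\le\re\chi_{q,a}(\lambda)\le1\{|\lambda|>ae^{-\omega}\}+2n^{-4}.
\]
Indeed, this follows from \eqref{eq:sector} when $ae^{-\omega}<|\lambda|<ae^\omega$, and from the size of $|w|$ otherwise. Sum over the eigenvalues and use \eqref{eq:cut}. Since counts are integers,
\[
\#\{k:|\lambda_k|\ge ae^\omega\}\le\#\{k:|\lambda_k^\circ|>ae^{-\omega}\}\qquad\text{for all }a\ge r_1,
\]
and the same holds with $\lambda_k$ and $\lambda_k^\circ$ interchanged.

Call $k$ \emph{large} if $\max(|\lambda_k|,|\lambda_k^\circ|)\ge r_1e^\omega$, and \emph{small} otherwise. For a large index, choose $a$ so that $ae^\omega$ equals this maximum. The counting inequalities show that $e^{-2\omega}\le|\lambda_k/\lambda_k^\circ|\le e^{2\omega}$. Both moduli exceed $r_0$, so \eqref{eq:sector} gives
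\begin{equation}\label{eq:rigid}
\lambda_k/\lambda_k^\circ=1+O(\omega+\eta)=1+o(1/m).
\end{equation}
By Lemma \ref{lem:signal}(b), every $k$ with $\max(|\lambda_k|,y_k)\ge r$ is large, and part (b) follows.

\medskip\noindent\emph{Step 2: summing the remaining eigenvalues.}
Let $\chi=\chi_{m,r_2}$. Since $m/\log n\to\infty$, for large $n$ we have
\begin{equation}\label{eq:tails}
|\lambda\chi(\lambda)|\le n^{-4}\ \text{ if }|\lambda|\le r_1e^\omega,\qquad
|\lambda\{1-\chi(\lambda)\}|\le n^{-4}\ \text{ if }|\lambda|\ge(r_2+r)/2 .
\end{equation}
The first bound applies to all eigenvalues of $\bN$. By Step 1, the second applies to $\lambda_k$ and $\lambda_k^\circ$ for $k\le J$. So \eqref{eq:cut} gives
\begin{equation}\label{eq:low}
\sum_{k>J}\lambda_k\{1-\chi(\lambda_k)\}=\xi+\sum_{k>J}\lambda_k^\circ\{1-\chi(\lambda_k^\circ)\}+o(1).
\end{equation}
For a large index $k$, let $w=(\lambda_k/r_2)^m$ and $w^\circ=(\lambda_k^\circ/r_2)^m$. By \eqref{eq:rigid},
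\[
|\chi(\lambda_k)-\chi(\lambda_k^\circ)|=\frac{|w-w^\circ|}{|1+w|\,|1+w^\circ|}\le\Big|\frac w{w^\circ}-1\Big|=o(1).
\]
Also $|\chi(\lambda_k)|\le1$, so $\lambda_k\chi(\lambda_k)-\lambda_k^\circ\chi(\lambda_k^\circ)=o(y_k)$. For a small index this difference is $O(n^{-4})$ by \eqref{eq:tails}. Adding these relations for $k>J$ to \eqref{eq:low} yields
\[
\sum_{k>J}\lambda_k=\xi+\sum_{k>J}\lambda_k^\circ+o\Big(1+\sum_{k>J}y_k\Big).
\]
Part (a) now follows from Lemma \ref{lem:signal}(b). \qed

\subsection{Proofs of Theorems \ref{thm:null} and \ref{thm:alt}}
We first pass from one labeling to quantiles over $B$ labelings.

\begin{lemma}\label{lem:quant}
(a) Jointly for finitely many $u\in(0,1)$, $\hat q_u(\xi)\dto\sqrt p\,G_0+\sqrt{1-p}\,\Phi^{-1}(u)$.

(b) Let $a_b$ be the value of a function of $(\bX,g)$ at the $b$th labeling, and let $\psi(x)$ be $x$ or $\max(x,0)$. If $a_1\le\psi(\xi_1)+o_p(1)$, then $\hat q_u(a)\le\psi(\hat q_u(\xi))+o_p(1)$. The same holds with both inequalities reversed. If $a_1$ tends in probability to a constant or to $\infty$, then so does $\hat q_u(a)$.
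\end{lemma}

\begin{proof}
(a) Let $\widehat F(x)=B^{-1}\sum_b1\{\xi_b\le x\}$ and $F_*(x)=\Phi\{(x-\sqrt p\,G_0)/\sqrt{1-p}\}$. By exchangeability and Lemma \ref{lem:noise}(a),
\[
\E\prod_{j\le q}\widehat F(x_j)=\PP(\xi_1\le x_1,\dots,\xi_q\le x_q)+O(q^2/B)\to\E\prod_{j\le q}F_*(x_j).
\]
The variables are bounded, so the finite dimensional laws of $\widehat F$ converge to those of $F_*$. The claim follows because $\{\hat q_u(\xi)\le x\}=\{\widehat F(x)\ge u\}$ and $F_*(x)$ has a continuous law.

(b) Fix a small $\ep>0$. By Markov's inequality, with probability tending to one fewer than $\ep B$ indices have $a_b>\psi(\xi_b)+\ep$. Then $\hat q_u(a)\le\psi(\hat q_{u+\ep}(\xi))+\ep$. By (a), $\hat q_{u+\ep}(\xi)-\hat q_u(\xi)$ converges in probability to a constant that vanishes with $\ep$. The reversed inequality is proved in the same way with $u-\ep$. The last claim follows from the same use of Markov's inequality.
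\end{proof}

By \eqref{eq:spike}, Proposition \ref{prop}(a) applies with $J=K_0$ for some $r>1$. Taking real parts gives
\begin{equation}\label{eq:expand}
R=\xi+\sqrt p\,\mu_n+o_p(1+\mu_n).
\end{equation}
If $\mu_n=O(1)$, Lemma \ref{lem:quant} gives $\hat q_u(R)=\hat q_u(\xi)+\sqrt p\,\mu_n+o_p(1)$. The denominator in \eqref{eq:T} then converges in probability to $2\sqrt{1-p}\,\Phi^{-1}(3/4)$, and
\[
T_n-\mu_n=p^{-1/2}\hat q_{1/2}(\xi)+o_p(1)\dto G_0 .
\]
The case $\mu_n=0$ is Theorem \ref{thm:null}. If $\mu_n\to\infty$, then $R/(\sqrt p\,\mu_n)\to1$ in probability. All three quartiles are then $\sqrt p\,\mu_n(1+o_p(1))$, so $T_n\to\infty$ in probability. \qed

\subsection{Proofs of Theorem \ref{thm:guard} and Corollary \ref{cor:K}}
We apply Proposition \ref{prop} with $r=3/2$ and use Lemma \ref{lem:noise}(c). Let $J=\min(K_0,\#\{k:y_k\ge3/2\})$. The relations below hold with probability tending to one.

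(i) Since $K\le K_0$, we have $\sum_{k>J}y_k\le\frac32(K_0-J)$. Hence
\[
\widetilde R\le\re\sum_{k>J}\lambda_k-2\hat\sigma(K_0-J)\le\xi+\ep_n+(K_0-J)\{\tfrac32(1+\ep_n)-2\hat\sigma\}\le\xi+\ep_n .
\]
Thus $\widetilde R/\hat\sigma\le\max(\xi,0)+o_p(1)$. Lemma \ref{lem:quant} proves the claim, because $\Phi^{-1}(1-\alpha)>0$.

(ii) Here $1-o_p(1)\le\hat\sigma=O_p(1)$. By Proposition \ref{prop}(b), $\re\lambda_k>0$ for $k\le J$ and $|\lambda_k|\le2$ for $J<k\le K_0$. Hence
\[
\widetilde R\ge\re\sum_{k>J}\lambda_k-K_0(2+2\hat\sigma)\ge(1-\ep_n)\sqrt p\,\mu_n-O_p(K_0+1),
\]
which diverges if $\mu_n\gg K_0+1$. If instead $y_{K_0}\to\infty$, then $\re\lambda_k>2\hat\sigma$ for all $k\le K_0$. So $\widetilde R=R$, which diverges with $\mu_n$ by \eqref{eq:expand}. In both cases Lemma \ref{lem:quant}(b) completes the proof.

(iii) Here $\hat\sigma=1+o_p(1)$ and $\liminf y_{K_0}>2$, so again $\widetilde R=R$. Apply \eqref{eq:expand} and Lemma \ref{lem:quant}.

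The first claim of Corollary \ref{cor:K} follows from (i) with $K_0=K$. For the second, write $R(K_0)$ and $T_n(K_0)$ to show the tested rank. Since $y_K\to\infty$, Proposition \ref{prop}(a) gives
\[
\max_{K_0<K}\Big|R(K_0)\Big/\sum_{k>K_0}y_k-1\Big|=o_p(1).
\]
By Markov's inequality, this maximum exceeds a fixed $\ep>0$ for only an $o_p(1)$ fraction of the labelings. The three quartiles of $R(K_0)$ are therefore $(1+o_p(1))\sum_{k>K_0}y_k$, uniformly in $K_0<K$. So $\min_{K_0<K}T_n(K_0)\to\infty$ in probability, and $\PP(\widehat K<K)\to0$. Theorem \ref{thm:null} then gives $\PP(\widehat K=K)\to1-\alpha$. \qed

\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:sharp}}\label{sec:lower}
We return to the original scale. For $\varepsilon$ uniform on $\{-1,1\}^n$, let $u_i=\varepsilon_i\vartheta_i/\|\bth\|$ and $\bH_\varepsilon=\bH+\gamma\|\bth\|\bu\bu^T$. Each off-diagonal entry changes by $\gamma\vartheta_i\vartheta_j/\|\bth\|\le h_{ij}(1-h_{ij})/\|\bth\|$ in absolute value. So the entries remain in $[0,1]$, and the variances change by factors $1+o(1)$.

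Since $\E\|\bV^T\bu\|^2\le\nu_n$, all but a vanishing fraction of the sign vectors satisfy $\|\bV^T\bu\|^2\le\sqrt{\nu_n}$. Let $\mathcal H_n$ consist of the corresponding matrices $\bH_\varepsilon$. For these, $\bU=(\bV,\bu)$ has $\|\bU^T\bU-\bI\|=o(1)$, and $\bH_\varepsilon=\bU\diag(\bD,\gamma\|\bth\|)\bU^T$. Hence $\bH_\varepsilon$ has rank $K_0+1$, and its ordered nonzero singular values are $|d_1|,\dots,|d_{K_0}|,\gamma\|\bth\|$ up to factors $1+o(1)$. Its leverages are the diagonal entries of $\bU(\bU^T\bU)^{-1}\bU^T$, which are at most $2(\nu_n+\|\bu\|_\infty^2)$. This proves (i).

Let $\Lambda$ be the likelihood ratio, with respect to $\bH$, of the uniform mixture over all sign vectors. Averaging over two independent sign vectors, whose entrywise product is again uniform, gives
\[
\E_{\bH}\Lambda^2=\E_\varepsilon\prod_{i<j}(1+a_{ij}\varepsilon_i\varepsilon_j),\qquad
0\le a_{ij}=\frac{\gamma^2\vartheta_i^2\vartheta_j^2}{\|\bth\|^2\sigma_{ij}^2}\le\frac{\gamma^2\vartheta_i\vartheta_j}{\|\bth\|^2}.
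\]
The expectation is the sum of $\prod_ea_e$ over the edge sets in which all degrees are even. Each such set is a union of edge disjoint cycles, and the cycles of length $k$ have total weight at most $\gamma^{2k}/(2k)$. Therefore
\[
\E_\bH\Lambda^2\le\prod_{\text{cycles }\Gamma}\Big(1+\prod_{e\in\Gamma}a_e\Big)\le1+c(\gamma).
\]
A test $\phi$ of size $\alpha$ thus has average power $\alpha+\E_\bH\phi(\Lambda-1)\le\alpha+\sqrt{\alpha c(\gamma)}$. Restricting the average to $\mathcal H_n$ changes it by $o(1)$, which proves (ii).

In the setting of Corollary \ref{cor:sharp}, $\|\bS\|_F\le(1+o(1))\|\bth\|^2$. So \eqref{eq:tautheta} gives $\tau_n=(1+o(1))\|\bth\|$, and \eqref{eq:spike} holds for every fixed $\ell$. Under the alternative, $\mu_n\ge\gamma^\ell/\sqrt{2\ell}-o(1)$. Reject when $T_n>\gamma^\ell/\sqrt{8\ell}$. By Corollary \ref{cor:power}, both error probabilities are at most $\Phi(-\gamma^\ell/\sqrt{8\ell})+o(1)$. If $\gamma>1$, the first term is below $\ep$ for large $\ell$. If $\gamma<1$, apply Theorem \ref{thm:lower} with any $\gamma'\in(\gamma,1)$: a test whose size tends to zero has worst case power tending to zero. \qed

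\end{document}
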